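\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\newcommand{\T}{\mathrm{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\RO}{\mathrm{RO}_n(\mathbb{Q})}

\begin{document}
\title{Self-dual lattices and generalized spectral\\ characterization of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
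\maketitle

\begin{abstract}
Let $G$ be a controllable graph of order $n$ with walk matrix $W$ and discriminant $\Delta$, and let $\theta(G)=\gcd\{2^{-\lfloor n/2\rfloor}\det W,\Delta\}$. For odd $\theta(G)$, Guo, Wang and Wang gave a sufficient condition for $G$ to be determined by its generalized spectrum (DGS). We obtain a stronger criterion with no parity assumption, and show that it detects exactly the local obstructions at every prime, including $2$. We also prove that the level $\ell$ of the orthogonal matrix relating $G$ to a generalized cospectral graph satisfies $\ell^2\mid\theta(G)$ and $\ell^2\mid d_{n-1}d_n$, where $d_{n-1},d_n$ are the last invariant factors of $W$. The first relation shows that $G$ is DGS whenever $\theta(G)$ is squarefree. The second proves a conjecture of Wang, Luo and Wang. Finally, we give a necessary and sufficient condition for $G$ to be DGS that can be tested in time polynomial in $n$ and $\theta(G)$.
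\end{abstract}

\noindent\textbf{Keywords:} Generalized spectrum; Controllable graph; Level; Self-dual lattice; Resultant.

\medskip
\noindent\textbf{Mathematics Subject Classification:} 05C50

\section{Introduction}
Let $G$ be a simple graph on $\{1,\ldots,n\}$, $n\ge2$, with adjacency matrix $A$. Two graphs are \emph{generalized cospectral} if they are cospectral and so are their complements. We call $G$ \emph{determined by its generalized spectrum} (DGS) if it has no \emph{mate}, that is, no nonisomorphic generalized cospectral graph.

Write $e$ for the all-one vector, $J=ee^\T$, and
\[
\chi(x)=\det(xI-A),\qquad g(x)=e^\T\adj(xI-A)e,
\]
so that $A+tJ$ has characteristic polynomial $\chi-tg$. The graph $G$ is \emph{controllable} if its \emph{walk matrix} $W=[e,Ae,\ldots,A^{n-1}e]$ is nonsingular. Let $\mathcal G_n^c$ be the set of such graphs. It contains almost all graphs \cite{OT}. For $G\in\mathcal G_n^c$ the discriminant $\Delta$ of $\chi$ is nonzero, and we put
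\[
\eta(G)=2^{-\lfloor n/2\rfloor}\det W\in\Z,\qquad \theta(G)=\gcd\{\eta(G),\Delta\}.
\]
Let $\RO$ be the group of rational orthogonal matrices $Q$ with $Qe=e$. The \emph{level} $\ell(Q)$ is the least positive integer $k$ with $kQ$ integral. The mates of a controllable graph come from the matrices of level greater than one in
\[
\mathcal Q(G)=\{Q\in\RO\colon Q^\T AQ\text{ is a $(0,1)$-matrix}\}.
\]

Wang \cite{W13,W17} proved that $G$ is DGS if $\eta(G)$ is odd and squarefree, and Wang and Yu \cite{WY} replaced $\eta(G)$ by $\theta(G)$. Repeated odd prime factors were treated in \cite{WX,WWZ,WTW} under restrictions on the Smith normal form of $W$. The following theorem needs no such restriction at odd primes.

\begin{theorem}[Guo, Wang and Wang \cite{GWW}]\label{old}
Let $G\in\mathcal G_n^c$ with $\theta(G)$ odd. Suppose that
\begin{equation}\label{gww}
\min\{\ord_p\det\phi(A),\ \ord_p\det\phi(A+J)\}=\deg\phi
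\end{equation}
whenever $p$ is a prime with $p^2\mid\theta(G)$ and $\phi$ is a monic polynomial with coefficients in $\{0,\ldots,p-1\}$, irreducible modulo $p$, whose square divides both $\chi$ and $\chi-g$ modulo $p$. Then $G$ is DGS.
\end{theorem}

Recently Xiang \cite{X} proved that almost all graphs are DGS. Along the way he showed that $p$ divides no level if $(\chi,g)\not\subset\m^2$ for every maximal ideal $\m$ of $\Z[x]$ containing $p$. For odd $p$ this is equivalent to the test in Theorem~\ref{old}.

Our aim is to remove the parity assumption from Theorem~\ref{old} and to replace \eqref{gww} by an exact test. It involves the three forms
\[
\varepsilon(y)=\sum_i y_i,\qquad \sigma(y)=\sum_{i<j}y_iy_j,\qquad \sigma_G(y)=\sum_{\{i,j\}\in E(G)}y_iy_j .
\]

\begin{definition}\label{defw}
Let $p$ be any prime and let $\phi\in\Z[x]$ be monic and irreducible modulo $p$. Write $\cO=\Z_p[x]/(\phi)$, and let $\lambda\in\cO$ be the class of $x$. A \emph{$(p,\phi)$-witness} for $G$ is a vector $\zeta\in\cO^n\setminus p\cO^n$ such that
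\begin{equation}\label{wit}
A\zeta\equiv\lambda\zeta,\quad \varepsilon(\zeta)\equiv0,\quad \sigma(\zeta)\equiv0\pmod p,
\qquad \sigma_G(\zeta)+\lambda\sigma(\zeta)\equiv0\pmod{p^2}.
\end{equation}
A \emph{$p$-witness} is a $(p,\phi)$-witness for some $\phi$.
\end{definition}

Finding a $(p,\phi)$-witness amounts to finding a common zero of two quadratic forms over a finite field, and one always exists if there are more than four variables (Remark~\ref{finite}). Our main result is the following.

\begin{theorem}\label{main}
Let $G\in\mathcal G_n^c$. If $G$ has no $p$-witness for any prime $p$ with $p^2\mid\theta(G)$, then $G$ is DGS.
\end{theorem}

Theorem~\ref{main} implies Theorem~\ref{old} and the test of Xiang (Proposition~\ref{compare}). It also applies to an infinite family of graphs for which both fail (Example~\ref{family}).

The next theorem says in what sense \eqref{wit} is best possible. A lattice $\Lambda\subset\Q^n$ is \emph{admissible} if it is self-dual and $\varepsilon,\sigma,\sigma_G$ take integer values on it. Its \emph{level} $\ell(\Lambda)$ is the least positive integer $k$ with $k\Lambda\subset\Z^n$. A matrix $Q\in\RO$ is \emph{$p$-feasible} if $Q^\T AQ$ has entries in the localization $\Z_{(p)}$ and diagonal entries in $2\Z_{(p)}$. If $Q\in\mathcal Q(G)$, then $Q$ is $p$-feasible for every $p$, and $Q\Z^n$ is admissible of level $\ell(Q)$.

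\begin{theorem}\label{exact}
Let $G\in\mathcal G_n^c$ and let $p$ be any prime.
\begin{itemize}
\item[\rm(i)] $G$ has a $p$-witness if and only if $p$ divides the level of some admissible lattice.
\item[\rm(ii)] If $p$ divides the level of a $p$-feasible matrix, then $G$ has a $p$-witness.
\item[\rm(iii)] If $G$ has a $(p,\phi)$-witness and $\phi(A)e\not\equiv0\pmod p$, then $p$ divides the level of a $p$-feasible matrix.
\end{itemize}
\end{theorem}

We also bound the level itself. Let $d_1\mid\cdots\mid d_n$ be the invariant factors of $W$. Improving a result of \cite{QWZ}, Wang, Luo and Wang \cite{WLW} proved that $2\ord_p\ell(Q)\le\ord_p\det W$ if $p$ is odd and $\rank_pW=n-1$. They conjectured that $2\ord_p\ell(Q)\le\ord_p(d_{n-1}d_n)$ for every odd $p$, with no rank assumption. Part (ii) below proves this conjecture, and covers $p=2$ as well. We write $N(\Lambda)=[\Z^n:\Z^n\cap\Lambda]$, which is a multiple of $\ell(\Lambda)$.

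\begin{theorem}\label{level}
Let $G\in\mathcal G_n^c$. Every admissible lattice $\Lambda$ satisfies
\[
\text{\rm(i)}\ \ N(\Lambda)^2\mid\theta(G),\qquad\qquad \text{\rm(ii)}\ \ \ell(\Lambda)^2\mid d_{n-1}d_n .
\]
In particular, $\ell(Q)^2$ divides both $\theta(G)$ and $d_{n-1}d_n$ for every $Q\in\mathcal Q(G)$.
\end{theorem}

Thus the word ``odd'' can be deleted from the theorems of \cite{W17,WY}.

\begin{corollary}\label{sqfree}
Let $G\in\mathcal G_n^c$. If $\theta(G)$ is squarefree, in particular if $2^{-\lfloor n/2\rfloor}\det W$ is squarefree, then $G$ is DGS.
\end{corollary}

The converse of Theorem~\ref{main} fails for a positive proportion of all graphs (Example~\ref{converse}). A complete criterion must therefore also take the lengths of vectors into account.

\begin{theorem}\label{decide}
A graph $G\in\mathcal G_n^c$ is DGS if and only if $\Z^n$ is the only admissible lattice containing $2n$ unit vectors. There are at most $\theta(G)^9$ admissible lattices. A deterministic algorithm lists them, and lists all mates of $G$, in time polynomial in $n$ and $\theta(G)$.
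\end{theorem}

The bounds on the number of mates in \cite{R,WLW} require a special Smith normal form, and the algorithm of Wang and Wang \cite{WW} passes through a maximum clique problem. We have not optimized the exponent $9$, and we do not know whether the running time can be made polynomial in $n$ alone.

Several ingredients come from earlier work. Placing $Q\Z^n$ between $W\Z^n$ and its dual, viewed as a cyclic $\Z[x]$-module, is the approach of \cite{X}. For odd $p$, the first three congruences in \eqref{wit} define the ``local failures'' of \cite{X}. Necessary conditions modulo $p^2$ appear in \cite{W13,GWW,VW}. Lemmas~\ref{glue} and~\ref{reflect} adapt Kneser's method of neighbours \cite{K}.

\section{Preliminaries}
From now on $G\in\mathcal G_n^c$, $\eta=\eta(G)$ and $\theta=\theta(G)$.

\subsection{Admissible lattices}
Let $\cO$ be $\Z$, $\Z_{(p)}$, or the ring of integers of a finite unramified extension of $\Q_p$, and let $K$ be its fraction field. For $V\subset K^n$ put $V^*=\{y\in K^n\colon y^\T V\subset\cO\}$. An $\cO$-submodule of $K^n$ is \emph{integral} if $\varepsilon,\sigma,\sigma_G$ take values in $\cO$ on it. A full lattice $\Lambda$ is \emph{admissible over $\cO$} if it is integral and $\Lambda^*=\Lambda$. We have
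\begin{equation}\label{polar}
\begin{aligned}
\sigma(y+v)-\sigma(y)-\sigma(v)&=\varepsilon(y)\varepsilon(v)-y^\T v, &\qquad 2\sigma(y)&=\varepsilon(y)^2-y^\T y,\\
\sigma_G(y+v)-\sigma_G(y)-\sigma_G(v)&=y^\T Av, & 2\sigma_G(y)&=y^\T Ay.
\end{aligned}
\end{equation}
Hence $V\subset V^*$ for integral $V$, and an admissible lattice contains $e$ and is $A$-invariant. The forms $\varepsilon$ and $\sigma$ are invariant under $\RO$.

A lattice in $\Q^n$ is determined by its $p$-adic completions, finitely many of which can be changed at will. It is admissible if and only if all its completions are.

If $\Lambda$ is admissible over $\Z$ and $F=\Z^n\cap\Lambda$, then $F^*=\Z^n+\Lambda$, and the inner product gives a perfect pairing $\Z^n/F\times\Lambda/F\to\Q/\Z$. So these two groups are isomorphic, of order $N(\Lambda)$ and exponent $\ell(\Lambda)$.

\begin{lemma}\label{glue}
Let $\Lambda$ be admissible over $\cO$, and let $V$ be a finitely generated integral module with $AV\subset V+\Lambda$. Then $\Lambda[V]:=(\Lambda\cap V^*)+V$ is admissible.
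\end{lemma}
\begin{proof}
Since $\Lambda\cap V^*=(\Lambda+V)^*$, the dual of $\Lambda[V]$ is $(\Lambda+V)\cap V^*$. This equals $\Lambda[V]$ because $V\subset V^*$. Both summands are integral, and for $y\in\Lambda\cap V^*$ and $v\in V$ we have $y^\T v,\,y^\T Av\in\cO$. By \eqref{polar} the sum is integral.
\end{proof}

Let $M=W\Z^n=\Z[A]e$. Every admissible lattice over $\Z$ lies between $M$ and $M^*$. Define $e^*\in\Q^n$ by $W^\T e^*=(0,\ldots,0,1)^\T$. The integer matrix with entries $(A^ie^*)^\T A^je$, $0\le i,j<n$, is anti-triangular with ones on the antidiagonal. Therefore
\begin{equation}\label{cyclic}
M^*=\Z[A]e^*\cong\Z[x]/(\chi).
\end{equation}

\subsection{Rational regular orthogonal matrices}
\begin{lemma}[\cite{JN,WX}]\label{JN}
A graph $H$ is generalized cospectral with $G$ if and only if $A(H)=Q^\T AQ$ for some $Q\in\RO$. The matrix $Q$ is unique.
\end{lemma}

\begin{lemma}\label{dict}
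The map $Q\mapsto Q\Z^n$ induces a bijection from the isomorphism classes of graphs generalized cospectral with $G$ to the admissible lattices containing $2n$ unit vectors. The class of $G$ corresponds to $\Z^n$.
\end{lemma}
\begin{proof}
By the uniqueness in Lemma~\ref{JN}, two matrices in $\mathcal Q(G)$ give isomorphic graphs exactly when they differ by a permutation of columns, that is, when they span the same lattice.

Now let $\Lambda$ be admissible with $2n$ unit vectors $\pm u_1,\ldots,\pm u_n$. Inner products in $\Lambda$ are integers, so the $u_i$ are orthonormal. They span a self-dual sublattice, which must be $\Lambda$. Each $\varepsilon(u_i)$ is odd by \eqref{polar}, and $\sum_i\varepsilon(u_i)^2=e^\T e=n$. After changing signs, $Q=[u_1,\ldots,u_n]$ therefore lies in $\RO$. The integer matrix $(b_{ij})=Q^\T AQ$ satisfies $\sum b_{ij}^2=\tr A^2=e^\T Ae=\sum b_{ij}$, so it is a $(0,1)$-matrix. Its trace is zero, so it is an adjacency matrix.
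\end{proof}

\subsection{Two facts on determinants}
\begin{lemma}\label{det}
Let $S$ be a symmetric matrix over a commutative ring, and let $\m$ be an ideal.
\begin{itemize}
\item[\rm(i)] If $S$ has odd order and its diagonal entries are multiples of $2$, then so is $\det S$.
\item[\rm(ii)] Let $\zeta$ be a vector with a unit entry. If the entries of $S\zeta$ lie in $\m$ and $\zeta^\T S\zeta\in\m^2$, then $\det S\in\m^2$.
\end{itemize}
\end{lemma}
\begin{proof}
In (i), $S$ is alternating of odd order modulo $2$. In (ii), pass to a basis beginning with $\zeta$. Each term of the determinant contains either the $(1,1)$-entry, which is in $\m^2$, or an entry of the first row and a different entry of the first column, both in $\m$.
\end{proof}

\section{Proof of Theorem \ref{level}}
To prove (i) we express $\eta^2$ and $\Delta$ as values of integer polynomials and bound each monomial separately. The bound does not depend on the prime, and this is what allows $p=2$.

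Let $B,C$ be symmetric $n\times n$ matrices of indeterminates and $b$ a vector of indeterminates. Put
\[
X=xB-C,\qquad f=\det X,\qquad h=b^\T\adj(X)\,b=-\det\begin{pmatrix}X&b\\ b^\T&0\end{pmatrix}.
\]
Let $\mathcal R(B,C,b)=\Res_x(f,h)$ and $\mathcal D(B,C)=\Res_x(f,f')$ be the Sylvester resultants for the formal degrees $n$ and $n-1$. They are unchanged when $(B,C,b)$ is replaced by $(U^\T BU,U^\T CU,U^\T b)$ with $U$ unimodular.

\begin{lemma}\label{res}
We have $\mathcal R(I-J,A,e)=\pm(\det W)^2$ and $\mathcal D(I,A)=\pm\Delta$. Moreover, $4^{-\lfloor n/2\rfloor}\mathcal R$ is a polynomial with integer coefficients in $b_i$, $B_{ii}/2$, $C_{ii}/2$ and $B_{ij},C_{ij}$ $(i<j)$.
\end{lemma}
\begin{proof}
The formula for $\mathcal D$ is clear. At $(I-J,A,e)$ we have $f=\chi-xg$, and row operations on the bordered matrix give $h=g$. So $\mathcal R=\Res(\chi,g)=\prod_ig(\alpha_i)$, where $\alpha_i$ are the eigenvalues of $A$. Let $\xi_i$ be corresponding orthonormal eigenvectors and $c_i=e^\T\xi_i$. Then $g(\alpha_i)=c_i^2\chi'(\alpha_i)$, while $(\det W)^2=\Delta\prod_i c_i^2$ by Vandermonde's formula. This gives the formula for $\mathcal R$.

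Now apply Lemma~\ref{det}(i) in the polynomial ring in the stated variables. If $n$ is odd, the coefficients of $f$ are divisible by $2$, and $\mathcal R$ is homogeneous of degree $n-1$ in them. If $n$ is even, the coefficients of $h$ are divisible by $2$, and $\mathcal R$ is homogeneous of degree $n$ in them.
\end{proof}

Write $r^+=\max\{r,0\}$. Let $\mathcal C$ be the cone of real vectors $a$ with $a_1\ge\cdots\ge a_n$ and $a_{n+1-i}=-a_i$. For $a\in\mathcal C$, give $B_{ij}$ and $C_{ij}$ $(i\le j)$ the \emph{weight} $(a_i+a_j)^+$, and give $b_i$ the weight $a_i^+$. The weight of a monomial is the sum of the weights of its factors.

\begin{lemma}\label{weight}
Every monomial of $\mathcal R$ has weight at least $4\sum_ia_i^+$, and every monomial of $\mathcal D$ has weight at least $2\sum_ia_i^+$.
\end{lemma}
\begin{proof}
On $\mathcal C$, the number $a_i+a_j=a_i-a_{n+1-j}$ is nonnegative if $i+j\le n+1$ and nonpositive otherwise. So all weights, and $\sum a_i^+$, are linear functions on $\mathcal C$. It thus suffices to treat the generators of $\mathcal C$. These have $s$ entries $1$, then $n-2s$ entries $0$, then $s$ entries $-1$, for $1\le s\le n/2$.

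Replace each variable of weight $w$ by $t^w$ times a complex number. We must show that $t^{4s}\mid\mathcal R$ and $t^{2s}\mid\mathcal D$, and it is enough to do so for generic complex numbers. In blocks of sizes $s,n-2s,s$,
\[
X=\begin{pmatrix}t^2X_{11}&tX_{12}&X_{13}\\ tX_{12}^\T&X_{22}&X_{23}\\ X_{13}^\T&X_{23}^\T&X_{33}\end{pmatrix},\qquad
b=\begin{pmatrix}t\beta_1\\ \beta_2\\ \beta_3\end{pmatrix},
\]
where $X_{ij}=xB^{ij}-C^{ij}$ and $\beta_i$ do not involve $t$. By genericity, $\det X_{13}$ has $s$ distinct roots. Also the leading coefficient $\det B$ of $f$, whose value at $t=0$ is $\pm(\det B^{13})^2\det B^{22}$, is a unit of $\C[[t]]$.

Let $\mu$ be a root of $\det X_{13}$ and put $\m=(t,x-\mu)\subset\C[t,x]$. Choose $z\ne0$ with $z^\T X_{13}(\mu)=0$, and extend it by zeros to a vector $\zeta$. The entries of $X\zeta$ and the number $b^\T\zeta$ lie in $\m$, and $\zeta^\T X\zeta\in\m^2$. Applying Lemma~\ref{det}(ii) to $X$ and to the bordered matrix gives $f,h\in\m^2$, and hence $f'\in\m$. It follows that
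\[
\dim_\C\frac{\C[t,x]}{(f,h)+\m^3}\ge6-2=4,\qquad
\dim_\C\frac{\C[t,x]}{(f,f')+\m^2}\ge3-1=2 .
\]

Up to a unit, $\mathcal R$ is the determinant of multiplication by $h$ on the free $\C[[t]]$-module $\C[[t]][x]/(f)$. So $\ord_t\mathcal R=\dim_\C\C[[t]][x]/(f,h)$. By the Chinese remainder theorem this ring maps onto the product of the first quotients above over the $s$ roots $\mu$. Hence $\ord_t\mathcal R\ge4s$. In the same way $\ord_t\mathcal D\ge2s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{level}]
Put $F=\Z^n\cap\Lambda$.

(i) Fix a prime $p$. By the Smith normal form there are a unimodular matrix $U=[u_1,\ldots,u_n]$ and rationals $\delta_i$ such that the vectors $\delta_iu_i$ form a basis of $\Lambda$. Put $a_i=-\ord_p\delta_i$, and order the basis so that $a_1\ge\cdots\ge a_n$. The positive $a_i$ describe the $p$-part of $\Lambda/F$, and the negative ones describe that of $\Z^n/F$. These groups are isomorphic, so $a\in\mathcal C$ and $\sum a_i^+=\ord_pN(\Lambda)$.

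Take $B=U^\T(I-J)U$, $C=U^\T AU$ and $b=U^\T e$. The numbers $b_i$, $B_{ii}/2$, $C_{ii}/2$, $B_{ij}$, $C_{ij}$ are the coefficients of $\varepsilon$, $-\sigma$ and $\sigma_G$ in the basis $(u_i)$. These forms have integer coefficients both in this basis and in the basis $(\delta_iu_i)$. So each of the numbers has $p$-adic order at least its weight. Lemmas~\ref{res} and~\ref{weight} now give $\ord_p(\eta^2)\ge4\ord_pN(\Lambda)$.

Next take $B=U^\T U$ and the same $C$. Again all entries have order at least their weights, so $\ord_p\Delta\ge2\ord_pN(\Lambda)$. As $p$ is arbitrary, $N(\Lambda)^2\mid\theta$.

(ii) Let $\ell=\ell(\Lambda)$ and let $m$ be the exponent of $F/M$. We claim that $\ell\mid m$. The dual group $M^*/F^*$ also has exponent $m$, so $me^*\in F^*=\Z^n+\Lambda$. By \eqref{cyclic} there are $f_1,f_2\in\Z[x]$ with
\[
me^*=f_1(A)e^*+f_2(A)e^*,\qquad f_1(A)e^*\in\Z^n,\qquad f_2(A)e^*\in\Lambda .
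\]
Since $e^*$ generates $M^*$, we get $mI=f_1(A)+f_2(A)$, $f_1(A)M^*\subset\Z^n$ and $f_2(A)M^*\subset\Lambda$. The first inclusion gives $f_1(A)\Lambda\subset\Z^n$. Dualizing the second gives $f_2(A)\Lambda\subset M\subset\Z^n$. Thus $m\Lambda\subset\Z^n$, as claimed.

So $\Z^n/M$ contains an element of $F/M$ of order $\ell$. It also contains an element whose image in $\Z^n/F$ has order $\ell$. These two elements generate a subgroup of order divisible by $\ell^2$. The order of any subgroup of $\Z^n/M\cong\bigoplus_i\Z/d_i\Z$ generated by two elements divides $d_{n-1}d_n$.
\end{proof}

Corollary~\ref{sqfree} follows from Theorem~\ref{level}(i) and Lemma~\ref{dict}.

\section{Proofs of Theorems \ref{main} and \ref{exact}}
The ring $\cO$ of Definition~\ref{defw} is the ring of integers of the unramified extension of $\Q_p$ of degree $d=\deg\phi$.

\begin{remark}\label{finite}
Let $q=\sigma_G+\lambda\sigma$, and let $U$ be the space of vectors over the field $\cO/p\cO$ with $A\zeta=\lambda\zeta$ and $\varepsilon(\zeta)=0$. The polar form of $q$ has matrix $A-\lambda I+\lambda J$, which annihilates $U$. Hence \eqref{wit} depends only on $\zeta$ modulo $p$. Since it includes $\sigma(\zeta)\equiv0$, it also depends only on $\lambda$, and thus on $\phi$, modulo $p$.

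The zeros of $q$ in $U$ form a subspace $U_0$. For odd $p$ it is all of $U$. For $p=2$ it has codimension at most one, because $q$ is then the square of a linear form on $U$. The witnesses correspond to the nonzero common zeros of the quadratic forms $\sigma$ and $q/p$ on $U_0$. By the Chevalley--Warning theorem they exist if $\dim U_0\ge5$.
\end{remark}

\begin{lemma}\label{towit}
If some lattice $\Lambda\ne\Z_p^n$ is admissible over $\Z_p$, then $G$ has a $p$-witness.
\end{lemma}
\begin{proof}
Both lattices are self-dual, so $\Lambda\not\subset\Z_p^n$. Hence the image $S$ of $p\Lambda\cap\Z_p^n$ in $\F_p^n$ is a nonzero $A$-invariant subspace. Let $\phi$ lift an irreducible factor of the characteristic polynomial of $A$ on $S$. Then $S\otimes\cO/p\cO$ contains an eigenvector for $\lambda$. It is the reduction of some $\zeta=pv\in\cO^n$ with $v\in\cO\Lambda$. The three forms have integral coefficients in a basis of $\Lambda$, so $\varepsilon(v),\sigma(v),\sigma_G(v)\in\cO$. Thus $\zeta$ satisfies \eqref{wit}.
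\end{proof}

\begin{lemma}\label{tolat}
If $G$ has a $(p,\phi)$-witness, then there is a lattice $\Lambda\neq\Z_p^n$, admissible over $\Z_p$, such that $p\Lambda\subset\Z_p^n$ and $\phi(A)\Lambda\subset\Z_p^n$.
\end{lemma}
\begin{proof}
Let $\zeta$ be the witness and let $\Gamma$ be the Galois group of $\cO$ over $\Z_p$. By Hensel's lemma, $\chi=\chi_1\chi_2$ over $\cO$, where $\chi_1$ is congruent to a power of $x-\lambda$ and $\chi_2(\lambda)$ is a unit. This gives the primary decomposition $\cO^n=E_1\oplus E_2$ with $E_i=\ker\chi_i(A)$. The summands are $A$-invariant, and they are orthogonal because $A$ is symmetric. For $1\ne\tau\in\Gamma$ we have $\tau\lambda\not\equiv\lambda\pmod p$, so $\tau E_1\subset E_2$.

Since $\chi_2(A)\zeta\in E_1$ is congruent to $\chi_2(\lambda)\zeta$, we may assume by Remark~\ref{finite} that $\zeta\in E_1$. Choose $y\in\cO^n$ with $y^\T\zeta=1$. After projecting, we may take $y\in E_1$. By \eqref{polar},
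\[
\sigma(\zeta+cpy)\equiv\sigma(\zeta)-cp\pmod{p^2}\qquad(c\in\cO).
\]
So we may also assume $\sigma(\zeta)\equiv0\pmod{p^2}$, and then $\sigma_G(\zeta)\equiv0\pmod{p^2}$ by \eqref{wit}.

Put $v=\zeta/p$, so that $\varepsilon(v),\sigma(v),\sigma_G(v)\in\cO$. Distinct conjugates of $v$ are orthogonal with respect to both $I$ and $A$. Hence $V=\sum_{\tau\in\Gamma}\cO\,\tau v$ is integral by \eqref{polar}. From $(A-\lambda I)v\in\cO^n$ we get $AV\subset V+\cO^n$ and $\phi(A)V\subset\cO^n$. By Lemma~\ref{glue}, $\Lambda'=\cO^n[V]$ is admissible over $\cO$. It is $\Gamma$-stable, contains $v\notin\cO^n$, and is mapped into $\cO^n$ by $p$ and by $\phi(A)$.

Let $\Lambda=\Lambda'\cap\Q_p^n$. As the extension is unramified, $\cO$ has $\Z_p$-bases $(\omega_i)$ and $(\omega_i')$ that are dual for the trace form. Every $u\in\Lambda'$ equals $\sum_i\omega_i'\sum_{\tau}\tau(\omega_iu)$, so $\Lambda'=\cO\Lambda$. Therefore $\Lambda$ has all the required properties.
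\end{proof}

\begin{lemma}\label{reflect}
Let $L$ and $\Lambda$ be self-dual $\Z_{(p)}$-lattices on which $\varepsilon$ and $\sigma$ take values in $\Z_{(p)}$. If $p\Lambda\subset L$ and $e\notin p(L+\Lambda)$, then $QL=\Lambda$ for some $Q\in\RO$.
\end{lemma}
\begin{proof}
Put $F=L\cap\Lambda$. We use induction on $[\Lambda:F]$, and may assume $L\ne\Lambda$. By duality $pL\subset\Lambda$, so $pF^*\subset F$. The hypothesis $e\notin pF^*$ says that $\varepsilon(F)=\Z_{(p)}$.

Choose $y\in L$ and $v\in\Lambda$ with $y^\T v\notin\Z_{(p)}$. Subtracting elements of $F$, we arrange that $\varepsilon(y)=\varepsilon(v)=0$. Let $w=y+v$. By \eqref{polar},
\[
c:=\tfrac12w^\T w=y^\T v-\sigma(y)-\sigma(v),
\]
so $\ord_pc=-1$. The reflection $P=I-c^{-1}ww^\T$ lies in $\RO$. For $u\in F$ we have $Pu-u\in p\Z_{(p)}w\subset F$. Hence $PF=F$ and $PF^*=F^*$.

Since $c^{-1}w^\T y\equiv1\pmod p$, we have $Py\in-v+F\subset\Lambda\setminus F$. Thus $PL\cap\Lambda$ strictly contains $F$, while $PL+\Lambda\subset F^*$. The induction hypothesis applies to $PL$ and $\Lambda$.
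\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}]
Part (i) follows from Lemmas~\ref{towit} and~\ref{tolat} by passing between lattices and their completions. For (ii), apply Lemma~\ref{towit} to $Q\Z_p^n$.

For (iii), take the lattice of Lemma~\ref{tolat} and let $\Lambda$ be its intersection with $\Q^n$. If $e\in p(\Z_{(p)}^n+\Lambda)$, then $\phi(A)e\equiv0\pmod p$, which is excluded. So Lemma~\ref{reflect} gives $Q\in\RO$ with $Q\Z_{(p)}^n=\Lambda\ne\Z_{(p)}^n$. Then $p\mid\ell(Q)$, and $Q$ is $p$-feasible because $\sigma_G$ is integral on $\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $G$ is not DGS, then by Lemma~\ref{dict} some prime $p$ divides the level of an admissible lattice. Theorem~\ref{level} gives $p^2\mid\theta$, and Theorem~\ref{exact}(i) gives a $p$-witness.
\end{proof}

The next proposition shows that Theorem~\ref{main} contains Theorem~\ref{old} and the test of \cite{X}.

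\begin{proposition}\label{compare}
If $G$ has a $(p,\phi)$-witness, then $\chi,g\in(p,\phi)^2$. In particular, $\phi^2$ divides $\chi$ and $\chi-g$ modulo $p$, and the left side of \eqref{gww} is at least $2\deg\phi$.
\end{proposition}
\begin{proof}
Let $t\in\{0,1\}$, $S=xI-A-tJ$ and $\m=(p,x-\lambda)\subset\cO[x]$. The entries of $S\zeta$ lie in $\m$. By \eqref{polar} and \eqref{wit},
\[
\zeta^\T S\zeta=(x-t)\varepsilon(\zeta)^2-2(x-\lambda)\sigma(\zeta)-2\bigl(\sigma_G(\zeta)+\lambda\sigma(\zeta)\bigr)\in\m^2 .
\]
So $f=\chi-tg$ lies in $\m^2$ by Lemma~\ref{det}(ii). That is, $p^2\mid f(\lambda)$ and $p\mid f'(\lambda)$. Write $f=r_0+r_1\phi+r_2\phi^2$ in $\Z[x]$ with $\deg r_0,\deg r_1<d$. As $\phi'(\lambda)$ is a unit, we obtain $p^2\mid r_0$ and $p\mid r_1$, so $f\in(p,\phi)^2$. Finally, $\det\phi(A+tJ)$ is, up to sign, the norm of $f(\lambda)$, and is therefore divisible by $p^{2d}$.
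\end{proof}

\section{Proof of Theorem \ref{decide}}
We first confine all admissible lattices to one small overlattice of $\Z^n$. By Lemma~\ref{det}(i), the principal minors of $A$ of odd order are even. So there is a monic $\psi\in\Z[x]$ of degree $\lceil n/2\rceil$ whose square is congruent modulo $2$ to $\chi$ (for even $n$) or to $x\chi$ (for odd $n$). The polynomial $\psi$ divides $\chi$ modulo $2$. Its use at the prime $2$ goes back to \cite{W17,QWZ}. Define
\[
Y_0=\{v\in M^*\colon\psi(A)v\in2M^*\},\qquad Y=\{v\in Y_0\colon\chi'(A)v\in\Z^n\}.
\]

\begin{lemma}\label{box}
Every admissible lattice lies between $Y^*$ and $Y$, and $[Y:\Z^n]$ divides $\theta$. The $\Z[x]$-module $Y_0$ is generated by two elements, and $[Y_0:\Z^n]=|\eta|$.
\end{lemma}
\begin{proof}
Let $\Lambda$ be admissible and $v\in\Lambda$. Since $\psi(A)^2\in2\Z[A]$, \eqref{polar} gives
\[
\varepsilon(\psi(A)v)\equiv v^\T\psi(A)^2v\equiv0\pmod2 .
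\]
The same holds with $A^kv$ in place of $v$, so $\psi(A)v\in2M^*$. Thus $\Lambda\subset Y_0$.

Next, $\chi'(A)=\sum_iP_i$, where $P_i=\adj(\alpha_iI-A)$ is symmetric of rank one and lies in $\Z[\alpha_i][A]$. For $y\in\Z^n$ we have $(y^\T P_iv)^2=(y^\T P_iy)(v^\T P_iv)$, and both factors are algebraic integers. Hence the rational number $y^\T\chi'(A)v$ is an integer. So $\Lambda\subset Y$, and dually $Y^*\subset\Lambda$.

Under \eqref{cyclic}, $Y_0$ corresponds to the ideal generated by $2$ and a lift of the quotient of $\chi$ by $\psi$ modulo $2$. This ideal has index $2^{\lfloor n/2\rfloor}$, so $[Y_0:\Z^n]=|\eta|$. Finally $[Y:\Z^n]$ divides both $\eta$ and $\det\chi'(A)=\pm\Delta$.
\end{proof}

\begin{lemma}\label{count}
Let $r\in\{1,2\}$. A $\Z_p[x]$-module generated by $r$ elements has at most $p^{3rt}$ submodules of index $p^t$.
\end{lemma}
\begin{proof}
It suffices to treat $E=\Z_p[x]^r$. For a submodule $S$ of index $p^t$, put $S_j=\{y\in E\colon p^jy\in S\}$. Let its image $\bar S_j$ in $\F_p[x]^r$ have index $p^{a_j}$. Since $S_j\cap pE=pS_{j+1}$, we have $[E:S_j]=p^{a_j}[E:S_{j+1}]$. So $a_0\ge a_1\ge\cdots$ is a partition of $t$, for which there are at most $2^t\le p^t$ choices.

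Fix the partition. We have $S_j=E$ for large $j$, and we choose the $S_j$ by descending induction. By the Hermite normal form, $\F_p[x]$ has $p^a$ submodules of index $p^a$, and $\F_p[x]^2$ has $\sum_{i=0}^ap^{a+i}\le p^{3a}$. So there are at most $p^{(2r-1)a_j}$ choices for $\bar S_j$.

The module $S_j$ is generated by $pS_{j+1}$ and lifts of the $r$ vectors of a basis of $\bar S_j$. Each lift lies in $S_{j+1}$, so it is determined modulo $pS_{j+2}$, and only its class modulo $pS_{j+1}$ matters. This leaves at most $[S_{j+2}:S_{j+1}]=p^{a_{j+1}}$ choices for each lift. The total is at most $p^t\,p^{(2r-1)t}\,p^{rt}=p^{3rt}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{decide}]
The first assertion is Lemma~\ref{dict}.

\emph{The number of lattices.} Fix $p$ and let $k=\ord_p\theta$. It suffices to show that admissible lattices have at most $p^{9k}$ different completions at $p$. All these completions are $\Z_p[x]$-modules of the same covolume as $\Z_p^n$.

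If $k=\ord_p\eta$, they have index $p^k$ in $\Z_pY_0$, and Lemma~\ref{count} gives the bound $p^{6k}$.

Otherwise $k=\ord_p\Delta$. Let $R=\Z_p[A]$, let $\tilde R$ be its integral closure in $\Q_p[A]$, and put $\delta=\chi'(A)$. The dual of $R$ for the trace form is $\delta^{-1}R$, so $\delta\tilde R\subset R$. Since $\tilde R$ is a product of discrete valuation rings and $\Q_p^n$ is free of rank one over $\Q_p[A]$, we have $\tilde R\Z_p^n=\tilde Rw$ for some $w$. Then
\[
\delta Rw\subset\Z_p^n\subset\Z_pY\subset\delta^{-1}\tilde Rw\subset\delta^{-2}Rw .
\]
So the completions have a common index, at most $p^{3k}$, in the cyclic module $\delta^{-2}Rw$. Lemma~\ref{count} gives the bound $p^{9k}$.

\emph{Listing the lattices.} Sums, intersections and duals of lattices can be computed in polynomial time through Hermite normal forms \cite{KB}. Admissibility can be checked on a basis. Compute $Y$ and representatives of the at most $\theta^2$ cosets in $Y/Y^*$. Start a list with $\Z^n$. For each lattice $\Lambda_1$ on the list and each representative $v$, form $\Lambda_1[\Z[A]v]$, and add it to the list if it is admissible and new. This takes at most $\theta^{11}$ rounds.

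Every admissible $\Lambda$ is found. Indeed, if $\Lambda_1\ne\Lambda$ is on the list, then some representative $v$ lies in $\Lambda\setminus\Lambda_1$. By Lemma~\ref{glue}, $\Lambda_2=\Lambda_1[\Z[A]v]$ is admissible, and it contains $\Lambda_1\cap\Lambda$ and $v$. So $[\Lambda:\Lambda\cap\Lambda_2]<[\Lambda:\Lambda\cap\Lambda_1]$, and we conclude by induction.

\emph{Listing the mates.} A unit vector has at most four entries of absolute value at least $1/2$. Its other entries are determined by its class modulo $\Z^n$. So each of the at most $\theta$ classes in $Y/\Z^n$ yields $O(n^4)$ candidates, and we can list all unit vectors of $Y$. We then count those lying in each admissible lattice. The proof of Lemma~\ref{dict} turns each lattice other than $\Z^n$ with $2n$ unit vectors into a mate, and every mate arises in this way.
\end{proof}

\section{Examples}
We begin with an infinite family covered by Theorem~\ref{main} but not by the earlier tests. It uses the operation of Mao, Liu and Wang \cite{MLW}.

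\begin{example}\label{family}
Let $H$ be the graph on $\{1,\ldots,6\}$ with edges $12,13,23,14,25,56$. Put
\[
G_0=\overline H,\qquad G_{k+1}=\overline{G_k\cup K_1}\quad(k\ge0).
\]
Direct calculation gives $\det W(H)=\pm8$, $\det A(G_0)=-1$ and $\det A(G_1)=4$. Deleting a pendant vertex and its neighbour from $G_{k+2}$ leaves $G_k$, so $\det A(G_{k+2})=-\det A(G_k)$. Complementation preserves $|\det W|$, and $\det W(G\cup K_1)=\pm\det A(G)\det W(G)$. Hence
\[
\eta(G_k)=\pm2^{\lfloor k/2\rfloor}.
\]
As $\Delta$ is always even \cite{WY}, Theorem~\ref{old} does not apply for $k\ge2$.

The test of \cite{X} also fails for even $k\ge2$. If $\chi,g$ belong to $G_{k-1}$, then the corresponding polynomials for $\overline{G_k}=G_{k-1}\cup K_1$ are $x\chi$ and $xg+\chi$. Both lie in $(2,x)^2$, since $\chi(0)=\pm4$ and $g\equiv\chi'\pmod2$. Complementation transforms the ideal generated by the two polynomials by $x\mapsto-1-x$.

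We show by induction that no $G_k$ has a $2$-witness. For $k=0$ this follows from $\theta(G_0)=1$ and Theorems~\ref{exact}(i) and~\ref{level}. Since $\sigma_{\overline G}=\sigma-\sigma_G$, a witness for a graph is also one for its complement, with $\lambda$ replaced by $-1-\lambda$. So suppose that $(\zeta,c)$ is a $2$-witness for $G_k\cup K_1$.

If $\lambda\not\equiv0$, then $c\equiv0$, and $\zeta$ is a witness for $G_k$, a contradiction. Otherwise we may take $\lambda=0$ and $\zeta$ a nonzero $(0,1)$-vector. In a basis beginning with $\zeta$, the matrix $A(G_k)$ becomes
\[
\begin{pmatrix}8a&2b^\T\\2b&A'\end{pmatrix},\qquad\text{with determinant}\quad 8a\det A'-4\,b^\T\adj(A')b .
\]
This is impossible for even $k$, when the determinant is $\pm1$. For odd $k$ the order of $G_k$ is odd, so $b^\T\adj(A')b$ is even by Lemma~\ref{det}(i). Then $8$ divides $\pm4$, which is again impossible. By Theorem~\ref{main}, every $G_k$ is DGS.
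\end{example}

The next example shows that the exponent $2$ in Theorem~\ref{level} cannot be increased.

\begin{example}
The graph of order $10$ in \cite[Example~1]{WLW} has $\eta=3^4\cdot19$, $\rank_3W=9$, and a matrix $Q\in\mathcal Q(G)$ of level $9$. For this graph
\[
2\ord_3\ell(Q)=\ord_3\theta=\ord_3(d_{n-1}d_n)=4 .
\]
\end{example}

Finally, we show that the test for unit vectors in Theorem~\ref{decide} cannot be omitted.

\begin{example}\label{converse}
Let $G$ be a uniformly random graph of order $n$. The characteristic vector $\zeta$ of a nonempty vertex set $S$ is a $(2,x)$-witness if and only if $A\zeta\equiv0\pmod2$ and both $|S|$ and the number of edges inside $S$ are multiples of $4$. Let $Z$ be the number of such sets.

Fix $S$ with $4\mid|S|$ and $|S|\ge12$. Then $A\zeta\equiv0$ has probability $2^{1-n}$. Fix three disjoint triples in $S$. Complementing the graph inside one triple preserves $A\zeta$ modulo $2$ and changes the number of edges by $\pm1$ modulo $4$. So among the eight graphs obtained from these operations, all residues modulo $4$ occur. Hence
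\[
\mathbb EZ\ge\bigl(\tfrac14-o(1)\bigr)2^n\cdot2^{1-n}\cdot\tfrac18=\tfrac1{16}-o(1).
\]
Two given distinct nonzero vectors both lie in the kernel of $A$ modulo $2$ with probability $2^{3-2n}$, so $\mathbb EZ^2\le2+8=10$. By the Cauchy--Schwarz inequality, $\Pr(Z>0)\ge1/2560-o(1)$.

On the other hand, $G$ is controllable \cite{OT} and DGS \cite[Theorem~1.1]{X} with probability $1-o(1)$. Thus a positive proportion of all graphs are controllable and DGS, yet have a $2$-witness.
\end{example}

\end{document}
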